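# Radiative tunneling of currents on curved superconducting strings

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a straight bosonic superconducting string, the tunneling rate of the current vanishes when the current is null. This has been taken to protect chiral vortons. We show that on a curved string the condensate can still unwind, by emitting a graviton or, if it is charged, a photon. We calculate the rate for null and timelike currents, including the prefactor, in terms of the core amplitude that governs the straight string. For a chiral current the result is in closed form. A neutral circular vorton of winding $N$ unwinds at a rate proportional to $N^{1-K/3}$, where $K$ is the stiffness of the condensate, and every other stationary shape unwinds faster. We also obtain a tunneling exponent that joins the known one at a small spacelike current and continues through the chiral point.

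## I. Introduction

A cosmic string can carry a persistent current if a complex field condenses in its core [1,2]. The current can support a loop against its tension, producing a vorton [3]. A vorton is labeled by its charge $Q$ and by the winding number $N$ of the condensate phase $\theta$. Both are classically conserved, but $N$ can change through a quantum phase slip, in which the condensate briefly vanishes at one point of the string.

For a neutral condensate the low energy action is

$$S=\int d^2\xi\,\sqrt{-\gamma}\,\left(-\mu+\Sigma\,J_aJ^a\right),\qquad J_a=\partial_a\theta . \tag{1}$$

Here $\gamma_{ab}$ is the induced metric, with signature $(+,-)$, $\mu$ is the tension, and $\Sigma$ is the squared condensate integrated over the cross section. We write $J^2=J_aJ^a$ and

$$K=4\pi\Sigma,\qquad \nu=K/2 . \tag{2}$$

After early estimates [1,4], Blanco-Pillado, Olum and Vilenkin [5] constructed the phase slip instanton on a straight string. For a spacelike current they found a rate proportional to $|J^2|^{\nu-1}$, up to a logarithm. They treated charged currents using the action found by Duan [6]. The same power law is known for wires and one-dimensional superfluids [7]. Reference [5] found no instanton for timelike currents. It also argued that the rate can depend only on $J^2$, so that chiral vortons, which have $J^2=0$, are stable against this process.

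Other work on the quantum stability of vortons concerns loss of charge. A stable massive carrier can tunnel off a smooth loop, at a rate exponentially small in the loop size [8,11]. Curvature also allows carriers to decay, if there are light particles that can take their charge [9–11].

In this paper we show that chiral vortons undergo phase slips at fixed $Q$. A curved worldsheet has a second fundamental form $\mathcal K^\mu_{ab}$, and so a second invariant $|\mathcal K_{ab}J^aJ^b|$. On a vorton this invariant cannot vanish everywhere, since it is the centrifugal force that balances the tension.

The mechanism is easily seen on a circle of radius $R$. With $Z=Q/K$, a slip releases energy $E=KN/R$ and angular momentum $KZ$. Quanta running along a rigid ring carry angular momentum at most $ER$, so the process stops at the chiral point $Z=N$. A massless quantum in the surrounding space can carry more, and the graviton is always available.

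Our main results are the chiral rates (18) and (27), the exponent (21), and the bound (29). They are leading order results of the effective theory for large loops. The local approximation and the Airy functions that we use are borrowed from the theory of synchrotron radiation [12].

## II. Phase slips on the worldsheet

We first recall the straight string, using the operator method familiar from Luttinger liquids [13]. Let $u=(t+z)/\sqrt2$ and $v=(t-z)/\sqrt2$, and define the dual field by $\partial_a\varphi=K\epsilon_{ab}J^b$. A vortex of $\theta$ is an insertion of $V\propto e^{i\varphi}$, and a dilute gas of vortices is described by

$$\mathcal L=\frac{(\partial\varphi)^2}{8\pi\nu}+y\,(V+V^\dagger),\qquad y=\zeta\,\delta^{\nu-2}. \tag{3}$$

The length $\delta$ is the core size, and $\zeta$ is a dimensionless core amplitude which depends on the microscopic model. In the absence of current we normalize $V$ by

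$$\langle V^\dagger(u,v)V(0)\rangle=(2s\bar s)^{-\nu},\qquad s=iu+0,\quad \bar s=iv+0 . \tag{4}$$

This corresponds to an action $K\ln(r/\delta)$ for a pair at Euclidean distance $r=\sqrt{2s\bar s}$.

A uniform current multiplies (4) by $e^{i(p_uu+p_vv)}$, where $p_a=K\epsilon_{ab}J^b$ is the momentum released in the slip. We choose the orientation so that $p_v>0$. Since $2p_up_v=-K^2J^2$, spacelike, chiral and timelike currents have $p_u>0$, $p_u=0$ and $p_u<0$.

The golden rule gives the rate per unit length $\Gamma_0=y^2F(p_u,p_v)$, where $F$ is the Fourier transform of (4),

$$F(k_u,k_v)=\frac{4\pi^2}{2^\nu\,\Gamma(\nu)^2}\,(k_uk_v)^{\nu-1}\,\Theta(k_u)\Theta(k_v). \tag{5}$$

(A $\Gamma$ with an argument is Euler's function.) At large $\nu$ this gives $\Gamma_0\simeq(\pi\zeta^2/\nu\delta^2)\,e^{K}(|J^2|\delta^2)^{\nu-1}$. This is the result of Ref. [5], without the logarithm in the prefactor estimated there.

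### A. The local form of a vorton

Consider a stationary loop $X^\mu=(t,\mathbf r(z))$, with $z$ the arc length and $J_a$ constant. The induced metric is flat. The equation of motion $T^{ab}\mathcal K^\mu_{ab}=0$ reduces to $T^{zz}=0$, or $\Sigma(J_t^2+J_z^2)=\mu$, for any shape [14]. Near the chiral point we therefore have

$$|J_t|\simeq|J_z|\simeq j\equiv\sqrt{\mu/2\Sigma},\qquad |\mathcal K_{ab}J^aJ^b|\simeq j^2/R ,$$

where $R$ is the local radius of curvature. For a large loop, $\epsilon=(jR)^{-1/3}$ is small.

We shall find that a slip involves the region $u\sim R\epsilon$, $v\sim R\epsilon^3$. Take spacetime coordinates $X^\pm=(X^0\pm X^\parallel)/\sqrt2$, with $X^\parallel$ along the tangent, and expand $\mathbf r(z)$ in this region. Up to corrections of relative order $\epsilon$,

$$X^+=u,\qquad X^-=v+\frac{\kappa^2u^3}{6},\qquad X^1=\frac{\kappa u^2}{2},\qquad X^2=0,\qquad \kappa=\frac1{2R}. \tag{6}$$

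This is a traveling wave solution of the Nambu–Goto equations [15]. Its null tangents $\ell=\partial_uX$ and $n=\partial_vX$ and its unit normal $m$ obey

$$\partial_u\ell=\kappa m,\qquad \partial_um=\kappa n,\qquad n=\text{const},\qquad \ell\cdot n=1 . \tag{7}$$

The spacetime interval between two of its points is

$$\Delta X^2=2\Delta u\,\Delta v+\frac{\kappa^2\Delta u^4}{12}. \tag{8}$$

We define a mass $M$, a length $a$, and a measure $\eta$ of the departure from chirality by

$$M^6=\frac{|\mathcal K_{ab}p^ap^b|^2}{192}=\frac{\kappa^2p_v^4}{192},\qquad a=\frac{\nu^{2/3}}{M}=\frac{12^{1/6}}{|\mathcal K_{ab}J^aJ^b|^{1/3}},\qquad \eta=-J^2a^2 . \tag{9}$$

We take $\epsilon\to0$ at fixed $\eta$ and $\nu$.

The boost $u\to\epsilon u$, $v\to v/\epsilon$ makes every dimension of the relevant region of order $a\sim R\epsilon^2$, and makes the current of order $1/a$. Higher derivative terms in (1) and (3) are then suppressed by powers of $\delta/a\sim\epsilon j\delta$. The reaction of $\varphi$ on the shape, and the quantum fluctuations of the shape, are suppressed by $1/\mu a^2\propto\epsilon^2$. In the limit, $\varphi$ is a free field living on a Nambu–Goto string with the profile (6).

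## III. Decay rate

To first order in its coupling, a bulk field changes the slip operator to $V(1+\mathcal O)$, with $\mathcal O$ linear in that field. Write

$$\langle\mathcal O^\dagger(u,v)\,\mathcal O(0)\rangle=\int dn\;e^{-qs-\omega\bar s}. \tag{10}$$

The golden rule then gives the rate for a slip accompanied by one bulk quantum,

$$\Gamma=y^2\int dn\;F(p_u-q,\;p_v-\omega). \tag{11}$$

The $v$-momentum $\omega$ of the quantum is positive. On a straight string its $u$-momentum $q$ is positive too, and (11) vanishes for $p_u\le0$. On the sheet (6), a shift of $u$ acts in spacetime as a translation combined with a null rotation, and $q$ can have either sign.

We now find $\mathcal O$ for a gravitational wave $h_{\mu\nu}$, in the gauge $h_{\mu\nu}n^\nu=0$. The wave displaces the string, and this displacement must be included. In conformal coordinates the equation of motion is

$$\partial_u\partial_vX^\mu+\Gamma^\mu_{\alpha\beta}\,\partial_uX^\alpha\partial_vX^\beta=0 .$$

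To first order it reads $\partial_u\partial_v\delta X_\mu=-\tfrac12\partial_v(h_{\mu\nu}\ell^\nu)$, so

$$\partial_u\delta X_\mu=-\tfrac12h_{\mu\nu}\ell^\nu . \tag{12}$$

The conformal constraints hold, because $\gamma_{uu}=h_{\mu\nu}\ell^\mu\ell^\nu+2\ell\cdot\partial_u\delta X=0$ and $\gamma_{vv}=2n\cdot\partial_v\delta X=0$. The remaining component is $\gamma_{uv}=1+\psi$, with $\psi=\ell\cdot\partial_v\delta X$. Using (7) we obtain

$$\psi=-\tfrac12\,\partial_v\left[\partial_u^{-1}(h_{\mu\nu}\ell^\mu\ell^\nu)+\kappa\,\partial_u^{-2}(h_{\mu\nu}m^\mu\ell^\nu)\right]. \tag{13}$$

The integration constants affect only $q=0$. They drop out of (11) for $p_u\le0$, where $F$ requires $q<0$.

The kinetic term of $\varphi$ is Weyl invariant, so $\psi$ enters only through the slip term. The area element gives a factor $1+\psi$. Since the core has a fixed proper size and $V$ has dimension $\nu$, there is a further factor $(1+\psi)^{-\nu/2}$. Hence

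$$\mathcal O=(1-\nu/2)\,\psi . \tag{14}$$

The correlator of $\psi$ is calculated in the Appendix. With

$$\lambda=(\omega\kappa^2/8)^{1/3},\qquad q=-\lambda x ,$$

the result is

$$dn_g=\frac{G(\nu-2)^2}{2\pi}\,\lambda\,d\omega\,\frac{dx}{x^4}\,S_g(x),\qquad S_g=(x^4+4x)\,\mathrm{Ai}_1+8x^2\mathrm{Ai}-8\mathrm{Ai}' , \tag{15}$$

where $G$ is Newton's constant and $\mathrm{Ai}_1(x)=\int_x^\infty\mathrm{Ai}$. The rate for any $p_u\le0$ is therefore

$$\Gamma_g=\frac{2\pi Gy^2(\nu-2)^2}{2^\nu\,\Gamma(\nu)^2}\int_0^{p_v}d\omega\,\lambda\,(p_v-\omega)^{\nu-1}\int_{-p_u/\lambda}^\infty\frac{dx}{x^4}\,(p_u+\lambda x)^{\nu-1}S_g(x). \tag{16}$$

We assume $\nu>4$, so that the integral converges at $p_u=0$. This includes the weakly coupled models considered in Ref. [5]. Each term of $S_g$ is positive for $x>0$. Thus *the rate is strictly positive for chiral and timelike currents whenever $\kappa\neq0$.*

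At $p_u=0$ the integrals separate. The $x$ integral is Eq. (A7), and the other is

$$\int_0^{p_v}d\omega\,\lambda^\nu(p_v-\omega)^{\nu-1}=\frac{(\kappa p_v^2)^{2\nu/3}}{2^\nu}\,\frac{\Gamma(\nu/3+1)\,\Gamma(\nu)}{\Gamma(4\nu/3+1)} . \tag{17}$$

Their product gives the rate for a chiral current,

$$\boxed{\;\Gamma_g=c_g\,Gy^2M^{2\nu},\qquad c_g=\frac{2\pi\,(\nu-2)^2\,(\nu^3-9\nu-12)}{3\,(\nu-1)(\nu-3)(\nu-4)\,\Gamma(4\nu/3+1)}\;} \tag{18}$$

It is proportional to $|\mathcal K_{ab}J^aJ^b|^{K/3}$. The only core parameter is $y$, so the ratio of (18) to the straight string rate at a given spacelike current is completely determined.

### A. The instanton

At large $\nu$ we can evaluate (16) by Laplace's method. For $x\gg1$ we have $S_g\sim e^{-2x^{3/2}/3}$, up to a power. The exponent of the integrand is

$$\nu\ln(p_v-\omega)+\nu\ln(p_u+\lambda x)-\tfrac23x^{3/2}.$$

It is concave in $(\omega,q)$, since $x^{3/2}\propto|q|^{3/2}\omega^{-1/2}$, so a stationary point is the global maximum.

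Define $s=\nu/(p_u+\lambda x)$ and $\bar s=\nu/(p_v-\omega)$. Stationarity in $x$ gives $x=\lambda^2s^2$, and stationarity in $\omega$ gives $3\omega\bar s=\lambda^3s^3$. These conditions are equivalent to

$$\bar s=\frac{\kappa^2s^3}{24},\qquad p_us+3p_v\bar s=4\nu . \tag{19}$$

Using Stirling's formula, the rate is proportional to $e^{-B}$, with

$$B=\nu\ln\frac{2s\bar s}{\delta^2}-p_us-p_v\bar s \tag{20}$$

up to terms of order $\ln\nu$.

Equation (20) is the action of the vortex pair of Ref. [5], at separation $\Delta u=-is$, $\Delta v=-i\bar s$. There it is maximized freely, at $s=\nu/p_u$ and $\bar s=\nu/p_v$, and the pair becomes infinitely large in the chiral limit. Here the first of Eqs. (19) says, by (8), that $\Delta X^2=0$. The two vortices are null separated in the complexified spacetime, and this keeps the instanton finite.

Putting $p_v\bar s=\nu\beta^3$, we have $2s\bar s=a^2\beta^4$ and $p_us=\nu\eta\beta$. Then

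$$B=\nu\left[\ln\frac{a^2}{\delta^2}+4\ln\beta-\eta\beta-\beta^3\right],\qquad 3\beta^3+\eta\beta=4 , \tag{21}$$

where $\beta$ is the positive root. The bulk quantum carries a fraction $\omega/p_v=1-\beta^{-3}$ of the released energy. At the chiral point this is $1/4$, and (21) agrees with the large $\nu$ limit of (18).

The saddle exists whenever $\beta>1$, that is, for $\eta<1$. For $0<\eta<1$ it gives the partial rate for emission at large positive $x$. Being a constrained maximum of (20), $B$ is then smaller than the straight string exponent $B_0=\nu[\ln(a^2/\eta\delta^2)-2]$. The two exponents meet with equal slope at $\eta=1$, where

$$|J^2|^3=\tfrac1{12}\,|\mathcal K_{ab}J^aJ^b|^2 . \tag{22}$$

On the timelike side, $B$ grows as $2\nu|\eta|^{3/2}/3\sqrt3$ for $|\eta|\gg1$.

We close this section with the limits of validity. We have assumed a smooth, unexcited loop with $\epsilon\ll1$, $\delta\ll a$ and $G\mu\ll1$. The limit of large $\nu$ is taken after these. The saddle (19) has $s\sim R\epsilon$ and $\bar s\sim R\epsilon^3$, as anticipated in Sec. II A.

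The emitted quantum has a large energy in the frame of the loop. Its transverse momentum, however, is of order $1/a$, so it does not resolve the core. The local approximation fails for $|q|\lesssim1/R$, or $x\lesssim\epsilon$, but this region makes a relative contribution of order $\epsilon^{\nu-4}$ to (18).

At finite $\epsilon$ there may also be slips that excite only the loop. We have not calculated these. They lead to different final states, so they can only increase the total rate.

## IV. Charged current

If the condensate has electric charge $e$, the dual Lagrangian acquires the term $(e/2\pi)\,\varphi F_{uv}$, where $F_{uv}$ is the pullback of the field strength [1]. The electric current is $(e/2\pi)\epsilon^{ab}\partial_b\varphi$. It determines $p_a$, and through (9) the scale $M$.

In the gauge $A\cdot n=0$, the equation for $\varphi$ is $\partial_u\partial_v\varphi=-e\nu\,\partial_vA_u$, with $A_u=A\cdot\ell$. A photon therefore shifts the phase of $V$, giving

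$$\mathcal O=-ie\nu\,\partial_u^{-1}A_u . \tag{23}$$

From the Appendix,

$$dn_\gamma=\frac{e^2\nu^2}{4\pi^2}\,\frac{d\omega}{\omega}\,\frac{dx}{x^2}\,S_\gamma(x),\qquad S_\gamma=\mathrm{Ai}_2-\mathrm{Ai}' , \tag{24}$$

where $\mathrm{Ai}_2(x)=\int_x^\infty\mathrm{Ai}_1$. Substitution in (11) gives a positive rate for every $p_u\le0$. Its large $\nu$ exponent is again (21), because $S_\gamma$ has the same exponential tail as $S_g$.

At $p_u=0$ we use (A6). The $\omega$ integral is the beta function with arguments $(\nu-1)/3$ and $\nu$. For $\nu>2$ we find

$$\Gamma_\gamma=c_\gamma(\nu)\,e^2y^2M^{2\nu-2},\qquad c_\gamma(\nu)=\frac{\nu^3}{2(\nu-1)^2(\nu-2)\,\Gamma\!\left(\frac{4\nu-1}{3}\right)} . \tag{25}$$

Higher orders contain powers of $\alpha\Lambda$, where $\alpha=e^2\Sigma/\pi$ and $\Lambda=\ln(1/M\delta)$. These need not be small, but they can be summed.

On a fixed sheet the theory of $\varphi$ and $A_\mu$ is Gaussian, and its divergences are local. The shift symmetry of $\varphi$ and dimensional analysis allow only a renormalization of $(\partial\varphi)^2$ and a rescaling of $V$. Neither depends on the curvature, so both can be read from the straight string. There the weight of a vortex pair is [5,6]

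$$\frac{\zeta^2}{\delta^4}\left[1+\alpha\ln(r/\delta)\right]^{-4\pi^2/e^2}, \tag{26}$$

which we take to define $\zeta$ and $\Sigma$ at the scale $\delta$.

Now write $1+\alpha\ln(r/\delta)=(1+\alpha\Lambda)(1+\alpha_*\ln Mr)$, with $\alpha_*=\alpha/(1+\alpha\Lambda)$. This shows that at the scale $M$ the theory has parameters

$$\nu_*=\frac{\nu}{1+\alpha\Lambda},\qquad y_*^2=\frac{\zeta^2}{\delta^4}\,M^{-2\nu_*}\,(1+\alpha\Lambda)^{-4\pi^2/e^2}.$$

Perturbation theory in these parameters has no large ultraviolet logarithms. Soft photons add none either, since the curvature enters the photon kernel (A2) only through $\omega\kappa^2s^3$ and drops out as $\omega\to0$. We can thus use (25) with the new parameters,

$$\boxed{\;\Gamma_\gamma=c_\gamma(\nu_*)\,\frac{e^2\zeta^2}{M^2\delta^4}\,(1+\alpha\Lambda)^{-4\pi^2/e^2}\;} \tag{27}$$

This is the leading term in $e^2$ at fixed $\nu_*>2$, for any value of $\alpha\Lambda$. When $\nu_*$ is large, the prefactor is reliable only if $e^2\nu_*^2$ is small, up to logarithms of $\nu_*$. Compared with the straight string, the curvature scale $M$ has replaced the invariant magnitude of the current inside the logarithm.

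Equation (26) also provides a check on (24). For $x\to-\infty$ we have $S_\gamma\simeq|x|$, so $dn_\gamma\to(\alpha\nu/2)\,d\omega\,dq/\omega q$. This contributes a term $(\alpha\nu/2)\ln s\,\ln\bar s$ to (10), which is exactly the corresponding term in the logarithm of (26) at first order in $\alpha$.

## V. Discussion

The total rate for a loop is $W=\oint\Gamma\,dz$. A neutral circular chiral vorton has $R=N/j$ and $M^6=\nu^4j^6/12N^2$, so

$$W_{\rm circle}=\frac{2\pi N}{j}\,c_g\,Gy^2\left(\frac{\nu^4j^6}{12N^2}\right)^{\nu/3}\propto N^{1-K/3}. \tag{28}$$

For a charged condensate, Eq. (25) gives $W\propto N^{(5-K)/3}$ at lowest order in $e^2$. Both are powers of $N$. On a sufficiently large chiral loop, phase slips are therefore more frequent than the exponentially suppressed escape of stable massive carriers.

A stationary chiral vorton can have any shape, but its length $L=2\pi N/j$ is fixed. Fenchel's theorem [16] states that $\oint dz/R\ge2\pi$ for every closed curve, with equality only for convex plane curves. Since $K/3>1$, Jensen's inequality gives

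$$\frac{W}{W_{\rm circle}}=\frac1L\oint\left(\frac{L}{2\pi R(z)}\right)^{K/3}dz\;\ge\;1 , \tag{29}$$

with equality only for the circle. So, to leading order, (28) is a lower bound for all smooth stationary chiral vortons of winding $N$. The same argument applies to (25) for $K>5$.

Near the chiral point a circular loop has $\eta\simeq2\cdot12^{1/3}(N-Z)/N^{1/3}$. By (22), the radiative exponent takes over when $N-Z$ falls to order $N^{1/3}$. Slips then carry the loop through $N=Z$ into the timelike regime.

For $N^{1/3}\ll Z-N\ll N$, Eq. (21) gives an additional suppression by $\exp[-\tfrac{4\sqrt2}{3}K(Z-N)^{3/2}N^{-1/2}]$. This has an independent interpretation. A massless wave with energy $KN/R$ and angular momentum $KZ$ has an amplitude at the ring given by the Bessel function of order $KZ$ and argument $KN$. The square of that function has the same exponent.

The chiral state is thus not the end point of current decay. The process does not by itself destroy the vorton, since it conserves $Q$ and slows down on the timelike side. For large $K$ it is also very slow. Whether it matters cosmologically depends on $K$ and on the core amplitude $\zeta$, which we have not calculated. Our analysis does not apply to strings whose current is chiral because they have only one species of fermion zero mode.

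## Appendix

Here we derive the spectral densities and the Airy integrals used in the text.

A massless mode with $k\cdot n=\omega$ and transverse momentum $\mathbf k$ has, on the sheet (6), the phase

$$k\cdot X=\omega v+\frac\omega2\int_0^u\mathbf w^2\,du,\qquad \mathbf w(u)=\kappa u\,\hat{\mathbf e}_1-\frac{\mathbf k}{\omega}. \tag{A1}$$

Let $w=w_1+iw_2$. For one helicity, the polarization vector with $\varepsilon\cdot n=0$ satisfies $\varepsilon\cdot\ell=-w/\sqrt2$ and $\varepsilon\cdot m=-1/\sqrt2$. The other helicity contributes equally. The photon and graviton modes are $\varepsilon_\mu e^{-ik\cdot X}$ and $\sqrt{32\pi G}\,\varepsilon_\mu\varepsilon_\nu e^{-ik\cdot X}$.

Take two points with $u_1-u_2=-is$ and $v_1-v_2=-i\bar s$, and define

$$\rho=\lambda s,\qquad c^2=2\lambda/\omega,\qquad\text{so that}\quad \kappa=2\lambda c .$$

If $w$ denotes the value at the midpoint, then

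$$-ik\cdot(X_1-X_2)=-\omega\bar s-\tfrac12\omega s|w|^2+\tfrac13\rho^3 .$$

The $\mathbf k$ integral is Gaussian. For polynomials $P$ and $P'$ with real coefficients,

$$\int\frac{d\omega\,d^2k}{16\pi^3\omega}\,P(w(u_1))\,P'(\bar w(u_2))\,e^{-ik\cdot(X_1-X_2)}=\int\frac{d\omega}{8\pi^2}\,\frac\lambda\rho\,e^{-\omega\bar s+\rho^3/3}\,[P,P'] . \tag{A2}$$

Here $[P,P']$ is the Gaussian average of $P(w-ic\rho)\,P'(\bar w+ic\rho)$, with $\langle w\bar w\rangle=c^2/\rho$. We need

$$\begin{aligned}
[w,w]&=c^2(\rho^{-1}+\rho^2),\\
[w^2,w]&=-[w,w^2]=-ic^3(2+\rho^3),\\
[w^2,w^2]&=c^4(2\rho^{-2}+4\rho+\rho^4).
\end{aligned} \tag{A3}$$

Define $\mathrm{Ai}_0=\mathrm{Ai}$ and $\mathrm{Ai}_{n-1}=-\mathrm{Ai}_n'$, with every $\mathrm{Ai}_n$ vanishing at $+\infty$. Integration by parts in the standard transforms of the Airy function [17] gives

$$\int_{-\infty}^\infty\mathrm{Ai}_n(x)\,e^{\rho x}\,dx=\rho^{-n}e^{\rho^3/3},\qquad \int_0^\infty x^{b-1}\mathrm{Ai}_n(x)\,dx=\frac{\Gamma(b)}{3^{(b+n+2)/3}\,\Gamma\!\left(\frac{b+n+2}{3}\right)} . \tag{A4}$$

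Since $e^{\rho x}=e^{-qs}$, the first formula puts (A2) in the form (10): each $\rho^{-n}e^{\rho^3/3}$ is replaced by $\mathrm{Ai}_n(x)\,dx$. In this form $\partial_u$ acts as $-iq$.

For the photon, the two helicities give $A_u$ the density $\lambda c^2(\mathrm{Ai}_2+\mathrm{Ai}_{-1})\,d\omega\,dx/8\pi^2$. Multiplying by $e^2\nu^2/q^2$ gives (24).

For the graviton, Eq. (13) becomes

$$\psi=-\omega\sqrt{2\pi G}\;q^{-2}\left[q\,(w^2e^{-ik\cdot X})+i\kappa\,(w\,e^{-ik\cdot X})\right].$$

Its square involves $q^2[w^2,w^2]-2i\kappa q\,[w^2,w]+\kappa^2[w,w]$. With $q=-\lambda x$ and both helicities, the density of $\psi$ is $(2G\lambda/\pi)\,S_g\,d\omega\,dx/x^4$, where

$$S_g=x^2(2\mathrm{Ai}_3+4\mathrm{Ai}_0+\mathrm{Ai}_{-3})+4x\,(2\mathrm{Ai}_1+\mathrm{Ai}_{-2})+4\,(\mathrm{Ai}_2+\mathrm{Ai}_{-1}). \tag{A5}$$

Differentiating the first of Eqs. (A4) with respect to $\rho$ gives $x\,\mathrm{Ai}_n=\mathrm{Ai}_{n-2}-n\,\mathrm{Ai}_{n+1}$. This reduces (A5) to the form in (15), and the factor $(1-\nu/2)^2$ from (14) completes that equation.

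Finally, the second of Eqs. (A4) gives

$$\int_0^\infty x^{\nu-3}S_\gamma\,dx=\frac{\nu\,\Gamma(\nu-2)}{3^{(\nu+2)/3}\,\Gamma\!\left(\frac{\nu+2}{3}\right)} . \tag{A6}$$

For the graviton, let $H=[3^{\nu/3+1}\Gamma(\nu/3+1)]^{-1}$. Integrated against $x^{\nu-5}$, the three groups of terms in (A5) give

$$H(\nu^2+\nu+2)\,\Gamma(\nu-2),\qquad 4H\nu(\nu-1)\,\Gamma(\nu-3),\qquad 4H\nu(\nu-2)\,\Gamma(\nu-4).$$

Their sum is

$$\int_0^\infty x^{\nu-5}S_g\,dx=H\,(\nu-2)(\nu^3-9\nu-12)\,\Gamma(\nu-4). \tag{A7}$$

## References

[1] E. Witten, Nucl. Phys. B **249**, 557 (1985).

[2] A. Vilenkin and E. P. S. Shellard, *Cosmic Strings and Other Topological Defects* (Cambridge University Press, 2000).

[3] R. L. Davis and E. P. S. Shellard, Phys. Lett. B **209**, 485 (1988).

[4] S. Zhang, Phys. Rev. Lett. **59**, 2111 (1987); D. Haws, M. Hindmarsh and N. Turok, Phys. Lett. B **209**, 255 (1988).

[5] J. J. Blanco-Pillado, K. D. Olum and A. Vilenkin, "Quantum tunneling of superconducting string currents," hep-ph/0202116.

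[6] J.-M. Duan, Phys. Rev. Lett. **74**, 5128 (1995).

[7] A. D. Zaikin, D. S. Golubev, A. van Otterlo and G. T. Zimányi, Phys. Rev. Lett. **78**, 1552 (1997); I. Danshita and A. Polkovnikov, arXiv:1110.4306.

[8] R. L. Davis, Phys. Rev. D **38**, 3722 (1988); L. Masperi and G. Silva, astro-ph/9706299.

[9] M. Ibe, S. Kobayashi, Y. Nakayama and S. Shirai, arXiv:2102.05412.

[10] Y. Abe, Y. Hamada, K. Saji and K. Yoshioka, arXiv:2209.03223.

[11] K. Harigaya, X. Niu, W. Xue and F. Yang, arXiv:2412.12259.

[12] J. Schwinger, Phys. Rev. **75**, 1912 (1949); A. I. Nikishov and V. I. Ritus, Sov. Phys. JETP **19**, 529 (1964).

[13] T. Giamarchi, *Quantum Physics in One Dimension* (Oxford University Press, 2004).

[14] B. Carter and P. Peter, Phys. Lett. B **466**, 41 (1999); J. J. Blanco-Pillado, K. D. Olum and A. Vilenkin, Phys. Rev. D **63**, 103513 (2001).

[15] Vachaspati and T. Vachaspati, Phys. Lett. B **238**, 41 (1990).

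[16] W. Fenchel, Math. Ann. **101**, 238 (1929).

[17] *NIST Digital Library of Mathematical Functions*, Sec. 9.10.
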